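\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emp}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\q}{\mathfrak q}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Hypersurfaces, finite quasi-sections, and ample sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

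\begin{abstract}
Gabber, Liu and Lorenzini proved an avoidance lemma for families, and the existence of finite quasi-sections of projective morphisms with fibers of constant dimension, over an affine base. They asked about other bases and about proper morphisms. We prove both theorems over every base with an ample invertible sheaf, and show that this is their exact range. For a separated scheme of finite type over a noetherian ring, the avoidance lemma forces the existence of an ample invertible sheaf. If the scheme is regular, the mere existence of finite quasi-sections forces it too.

For proper morphisms to a quasi-projective scheme over a field or over $\Z$, the existence theorem holds if and only if the base has dimension at most one. It fails for a flat family of nodal curves of genus zero over the affine plane.

\medskip
\noindent{\tiny KEYWORDS.} Ample invertible sheaf, Avoidance lemma, Hypersurface, Multisection, Quasi-section, Splitting principle.

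\noindent{\tiny MATHEMATICS SUBJECT CLASSIFICATION:} 14A15, 14C20, 14D06.
\end{abstract}

\maketitle

Let $X\to S$ be a morphism of schemes. A \emph{finite quasi-section} is a closed subscheme of $X$ which is finite and surjective over $S$. The zero scheme $H_f$ of a section $f$ of an invertible sheaf on $X$ is a \emph{hypersurface} if it contains no irreducible component of positive dimension of any fiber $X_s$.

For $S$ affine and $X\to S$ quasi-projective, Gabber, Liu and Lorenzini construct hypersurfaces through a given closed subscheme (\cite{GLL}, Theorem 5.1). They deduce that a projective morphism to $S$ whose fibers all have the same dimension has a finite quasi-section (\cite{GLL}, Theorem 6.3). In their introduction they ask whether these theorems extend to non-affine bases, for instance to noetherian schemes with an ample invertible sheaf, and whether the second extends to proper morphisms. We answer both questions. The results come first, and the method is outlined in E below.

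\bigskip\noindent{\bf A. Bases with an ample invertible sheaf.}
Here the answer is positive, and no noetherian hypothesis has to be added.

\medskip\noindent{\bf Theorem (see \ref{avoid} and \ref{qs}).}
{\em Theorems {\rm 5.1} and {\rm 6.3} of \cite{GLL} hold, with all their refinements, over any scheme $S$ with an ample invertible sheaf. In the first, the hypersurface can be cut out by any sufficiently high power of a given ample invertible sheaf on $X$.}

\medskip
Slicing by hypersurfaces over a quasi-projective base was carried out over an infinite field by Kresch and Vistoli (\cite{KV}, Lemma 3.1). Deshmukh, Hogadi and Mathur adapted their argument to schemes over $\Z$, at the cost of replacing $\Z$ by a ring of algebraic integers (\cite{DHM}, \S4). We start from the same dimension count and need no such extension.

\bigskip\noindent{\bf B. The exact range.}
One would like to have these theorems over an arbitrary base, or at least over a regular one. Our main result shows that the class of bases in A cannot be enlarged.

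\medskip\noindent{\bf Theorem \ref{main}.}
{\em Let $S$ be a separated scheme of finite type over a noetherian ring. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $S$ has an ample invertible sheaf.
\item If $X\to S$ is quasi-projective, and the closed subscheme $C\subseteq X$ contains no irreducible component of positive dimension of a fiber, then $C$ is a closed subscheme of a hypersurface.
\item Every closed subscheme of $\PP^1_S$ which is finite over $S$ is contained in a finite flat quasi-section.
\end{enumerate}
When $S$ is regular, they are also equivalent to each of the following.
\begin{enumerate}[\rm (a)]
\setcounter{enumi}{3}
\item Every projective morphism to $S$ whose fibers all have the same dimension $d\ge0$ has a finite quasi-section.
\item Every such morphism which is flat and a local complete intersection has a finite quasi-section.
\end{enumerate}}

Thus a smooth variety is quasi-projective if and only if every surjective flat projective morphism to it acquires a section after a finite surjective base change.

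\bigskip\noindent{\bf C. Proper morphisms.}
Over a base of dimension one, a finite quasi-section of a proper surjective morphism is obtained by closing up points of the generic fibers. Nothing more is true in general.

\medskip\noindent{\bf Theorem \ref{proper}.}
{\em Let $S$ be a scheme of finite type over a field or over $\Z$, with an ample invertible sheaf. If $\dim S\ge2$, there is a proper morphism $X\to S$, with all fibers of dimension $1$, which has no finite quasi-section.}

\medskip
Over the affine plane there is an example which is flat, has smooth total space, and whose fibers are trees of projective lines (\ref{plane}). The closest earlier construction is due to Raynaud (\cite{Ray}, XIII 3.2; see also \cite{Zom}). It gives a Zariski-locally trivial torsor of infinite order under an elliptic curve, over a normal semi-local scheme of dimension two. By a trace argument such a torsor has no finite quasi-section. That base is necessarily singular, and our obstruction is of a different kind.

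\bigskip\noindent{\bf D. Vector bundles.}
Over a scheme with an ample invertible sheaf, every vector bundle acquires a complete flag on a finite flat cover (\ref{flag}); for affine schemes this is \cite{GLL}, 6.10. In contrast, we find a bundle of rank two on a smooth proper threefold which has no line subbundle on any finite cover (\ref{bundle}).

\bigskip\noindent{\bf E. Method of proof.}
For A, we regard $X$ as quasi-projective over $\Z$. Norms of general forms produce suitable sections modulo each prime, and Theorem 2.1 of \cite{GLL} then produces one over $\Z$.

For B, a finite flat quasi-section of $\PP^1_S$ defines a morphism from $S$ to a projective space, and it is enough to make this morphism non-constant on a given curve $Z\subseteq S$. Under (c) one prescribes the quasi-section along $Z$. Under (e) nothing can be prescribed. Instead we build a flat family $X\to\PP^1_S\to S$ in which a quasi-section that is constant along $Z$ would violate the analytic independence of a system of parameters.

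For C, we glue two blow-ups of $\PP^1$-bundles, in the spirit of Hironaka's non-projective threefold (\cite{Har}, Appendix B, 3.4.1). The obstruction comes from counting the points of a quasi-section on the components of the singular fibers.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Avoidance lemma over a non-affine base}

The natural hypothesis for the avoidance lemma bears on the total space.

\begin{theorem}\label{avoid}
Let $S$ be a quasi-compact and quasi-separated scheme, $X\to S$ a finitely presented morphism, and $\cL$ an ample invertible sheaf on $X$. Let $C$ be a closed subscheme and $F_1,\dots,F_m$ subschemes of $X$, all finitely presented over $S$, and let $A\subseteq X\setminus C$ be finite. Then for every sufficiently large $n$ there is $f\in H^0(X,\cL^n)$ such that:
\begin{enumerate}[\rm (1)]
\item $C$ is a closed subscheme of $H_f$;
\item for all $s\in S$ and all $i$, an irreducible component of positive dimension of $(F_i)_s$ is contained in $H_f$ only if it is contained in $C$;
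\item $H_f\cap A=\emptyset$.
\end{enumerate}
\end{theorem}

If $S$ has an ample invertible sheaf $\cM$ and $\cO_X(1)$ is relatively ample, we can take $\cL=\cO_X(1)\otimes\cM^a$ for $a$ large (\cite{EGA}, II.4.6.13). For $S$ affine we can take $\cL=\cO_X(1)$. When $C$ contains no component of positive dimension of a fiber, including $X$ among the $F_i$ makes $H_f$ a hypersurface. When $X$ is noetherian and $C$ misses its associated points, adding these points to $A$ makes $H_f$ an effective Cartier divisor. So the theorem contains \cite{GLL}, 5.1.

We use three results of \cite{GLL}, namely 1.6--1.7, 1.2 (c), and 2.1.

\begin{facts}\label{facts}
Let $Y'\to Y$ be a morphism of finite type of noetherian schemes.
\begin{enumerate}[\rm (a)]
\item Let $f$ be a section of an invertible sheaf on $Y'$. The set of $y\in Y$ such that $f$ vanishes at some generic point of $Y'_y$ is constructible, and its formation commutes with base change.
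\item A constructible subset of $Y'$ whose fibers have dimension at most $d$ has dimension at most $\dim Y+d$.
\item Consider finitely many pro-constructible subsets of $\A^N_\Z$, each of dimension less than $N$ and with constructible fibers over $\Spec\Z$. If every fiber of $\A^N_\Z\to\Spec\Z$ has a rational point outside their union, then some section misses their union.
\end{enumerate}
\end{facts}

\begin{proof}[Proof of Theorem \ref{avoid}]
{\it Step 1: reductions.} By \cite{TT}, C.8--C.9, and \cite{EGA}, IV.8, the data $X$, $\cL$, $C$, $F_i$ come from a base of finite type over $\Z$, with $\cL$ still ample. Replace $A$ by its image. Conditions (1)--(3) are preserved by base change, so we may assume that $S$ is of finite type over $\Z$.

In $F_i\setminus C$, the points which are not isolated in their fibers over $S$ form a closed subset (\cite{EGA}, IV.13.1.4). Let $F$ be the disjoint union of these reduced schemes. Let $\Xi\subseteq X\setminus C$ consist of $A$ and of the images of the generic points of all fibers of $F\to S$. Conditions (2) and (3) say that $f$ vanishes at no point of $\Xi$.

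A product of sections satisfying (1)--(3) satisfies them again. Hence the theorem for $\cL^a$ and $\cL^{a+1}$ implies it for $\cL$. We may therefore assume that $X$ is a subscheme of $\PP^r_\Z=\operatorname{Proj}\Z[x_0,\dots,x_r]$ and that $\cL=\cO(1)|_X$. Choose forms $g_1,\dots,g_q$ of a common degree $e$ which cut out the scheme $C$ in $X$, and let $J$ be the ideal they generate.

\smallskip
{\it Step 2: the bad set.} Let $n\ge n_1:=e+1+\dim S$. Let $\A^N_\Z$ be the space of $q$-tuples $v=(h_j)$ of forms of degree $n-e$, and put $f_v=\sum g_jh_j$. Apply \ref{facts} (a) to the universal section on $F\times\A^N\to S\times\A^N$. This gives a constructible set $E\subseteq S\times\A^N$. Let $B_n\subseteq\A^N_\Z$ be its image, which is also constructible.

Let $\Gamma$ be an irreducible component of a geometric fiber of $F\to S$. It is a subvariety of positive dimension of a projective space. Some $g_j$ is nonzero on $\Gamma$, and some ratio $x_a/x_b$ is non-constant on $\Gamma$. The forms $g_jx_a^ix_b^{n-e-i}$ are then linearly independent on $\Gamma$. So each geometric fiber of $E\to S$ is a finite union of linear subspaces of codimension at least $n-e+1\ge\dim S+2$. By \ref{facts} (b), the fibers of $E$ over $\Spec\Z$, and hence those of $B_n$, have dimension at most $N-2$. It follows that $\dim B_n\le N-1$.

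\smallskip
{\it Step 3: sections modulo $p$.} Call an integer $n$ \emph{good} for a prime $p$ if $J\F_p[x]$ contains a form of degree $n$ which vanishes at no point of $\Xi$ of characteristic $p$. The good integers are closed under addition.

Let $n\ge n_1$. Consider the $v\in\overline\F_p^N$ for which $f_v$ vanishes at some point of $X\otimes\overline\F_p$ above $\Xi$. They lie in the union of $B_n$ and of finitely many proper linear subspaces, the latter coming from $A$. This union is not dense. So for every large $d$ there is $v\in\F_{p^d}^N$ outside it, and the product of the $d$ Frobenius conjugates of $f_v$ shows that $nd$ is good. Applying this to $n_1$ and $n_1+1$, with two distinct large primes $d$, we obtain two coprime good integers. Thus all large integers are good for $p$.

Each of $B_{n_1}$ and $B_{n_1+1}$ lies in the zero locus of a nonzero polynomial with integer coefficients. For all but finitely many $p$, each of these polynomials takes a nonzero value on $\F_p$-points and $A$ has no point of characteristic $p$. For these $p$, both $n_1$ and $n_1+1$ are good. Hence there is $n_0\ge n_1$ such that every $n\ge n_0$ is good for every $p$.

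\smallskip
{\it Step 4: sections over $\Z$.} Let $n\ge n_0$. For $a\in A$, let $\kappa_a$ be the prime field of $k(a)$. The vectors $v\in\kappa_a^N$ with $f_v(a)=0$ form a proper subspace, which defines a linear subscheme $K_a$ of the fiber $\A^N_{\kappa_a}$. Apply \ref{facts} (c) to $B_n$ and the $K_a$. The required rational points exist in the closed fibers by Step 3, and in the generic fiber because $\mathbb Q$ is infinite. We obtain $v\in\Z^N$, and $f=f_v$ satisfies (1)--(3).
\end{proof}

\section{Finite quasi-sections}

Given Theorem \ref{avoid}, all but the last assertion of the next theorem follow by the slicing argument of \cite{GLL}, 6.3. The last one needs an extra step, because the products used above are not smooth.

\begin{theorem}\label{qs}
Let $S$ be a scheme with an ample invertible sheaf. Let $X\to S$ be projective and finitely presented, with all fibers of dimension $d\ge0$. Let $C\subseteq X$ be a closed subscheme, finite and finitely presented over $S$. Then $C$ is contained in a finitely presented finite quasi-section $T$. In each of the following cases, $T$ can be chosen with the stated property.
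\begin{enumerate}[\rm (1)]
\item If $S$ is noetherian and $X$ and $C$ are irreducible, $T$ is irreducible.
\item If $X\to S$ is flat with Cohen--Macaulay fibers, $T\to S$ is flat.
\item If $X\to S$ is flat and a local complete intersection, so is $T\to S$.
\item Suppose that $S$ is noetherian, the fibers of $X\to S$ are pure of dimension $d$, $C\to S$ is unramified, and $X$ is smooth over a neighborhood of a finite set $Z\subseteq S$. Then $T$ is \'etale over a neighborhood of $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d=0$, take $T=X$. Otherwise \ref{avoid} gives a hypersurface $H\supseteq C$ cut out by a section of an ample sheaf. Its fibers all have dimension $d-1$, and we conclude by induction on $d$.

(1) By \cite{GLL}, 6.4 (1), applied over the affine open subsets of $S$, every irreducible component of $H$ dominates $S$. Choose one which contains $C$, with a scheme structure for which $C$ is a subscheme. Its generic fiber has dimension $d-1$, hence so do all its fibers by semicontinuity. Continue with this component.

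(2) and (3). The scheme $X$ is a disjoint union of open and closed subschemes $X_i$ whose nonempty fibers are pure of dimension $i$. Cut $X_i$ successively by $i$ hypersurfaces containing $C\cap X_i$. Each equation is a nonzerodivisor on the Cohen--Macaulay fibers. Flatness is therefore preserved (\cite{EGA}, IV.11.3.8), and so is the condition on the fibers. Let $T$ be the union of the results.

(4) Let $d\ge1$. By induction it suffices to find a hypersurface containing $C$, cut out by a section of a relatively ample sheaf, and smooth over a neighborhood of $Z$. By a limit argument (\cite{EGA}, IV.8, IV.9, IV.17.7.8) we may assume that $S$ is of finite type over $\Z$. We may also replace each point of $Z$ by a closed specialization in the open set over which $X$ is smooth.

Let $\cM$ be an ample sheaf on $S$ with sections $h_0,\dots,h_q$ whose common zero set is $Z$. Let $\cL$ be ample on $X$ and very ample relative to $S$. For $n$ large we have the following two sections.

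First, apply \ref{avoid} to $X\times\PP^q\to S\times\PP^q$, the subscheme $C\times\PP^q$, and $\cL\boxtimes\cO(1)$. We get a form $\Phi$ of degree $n$ in $q+1$ variables, whose coefficients are sections of $\cL^n$ vanishing on $C$. For every $s\in S$ and nonzero $a\in k(s)^{q+1}$, the section $\Phi(a)$ vanishes on no component of $X_s$.

Second, apply \cite{GLL}, 5.7, over an affine neighborhood of $Z$. It gives there a section $f_0$ of $\cL^{2n}$, vanishing on $C$, such that $H_{f_0}$ is a hypersurface and is smooth over a neighborhood of $Z$. (Its hypotheses hold because $C_s$ is finite \'etale and $d\ge1$.)

Choose $g\in H^0(S,\cM^b)$ such that $Z\subseteq S_g$, $f_0$ is defined over $S_g$, and $X$ and $H_{f_0}$ are smooth over $S_g$. After replacing $g$ by a power, $g^{2n}f_0$ extends to a global section which vanishes on $C$ and on the fibers over $S\setminus S_g$. Put
\[
f=g^{2n}f_0+\Phi(h_0^b,\dots,h_q^b)^2\in H^0(X,\cL^{2n}\otimes\cM^{2nb}).
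\]
For $s\in Z$, the restriction of $f$ to $X_s$ is a nonzero multiple of $f_0$. For $s\notin S_g$, it is the second term, which vanishes on no component. Let $s\in S_g\setminus Z$, and suppose that $f$ vanishes on a component $\Gamma$ of the smooth scheme $X_s$. Then $f_0|_\Gamma$ is a scalar multiple of the square of a nonzero section of the ample sheaf $\cL^n|_\Gamma$. This contradicts the smoothness of $(H_{f_0})_s$. So $H_f$ is a hypersurface containing $C$. It is flat with smooth fibers at the points above $Z$. Being proper, it is smooth over a neighborhood of $Z$.
\end{proof}

Applying (3) to a flag bundle gives the following.

\begin{corollary}\label{flag}
Let $\cE$ be a locally free sheaf of constant finite rank on a scheme $S$ with an ample invertible sheaf. There is a finite, faithfully flat, local complete intersection morphism $T\to S$ such that $\cE_T$ has a filtration with invertible quotients. \qed
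\end{corollary}

\section{Necessity of an ample invertible sheaf}

In this section $R$ is a noetherian ring and $S$ is a separated $R$-scheme of finite type.

\begin{theorem}\label{main}
Conditions {\rm (a)}, {\rm (b)} and {\rm (c)} of part {\rm B} of the introduction are equivalent. If $S$ is regular, they are also equivalent to {\rm (d)} and to {\rm (e)}.
\end{theorem}

The proof is given in \ref{proofc} and \ref{proofe}, after three lemmas. By a \emph{curve} in $S$ we mean a closed integral subscheme $Z$ of dimension one which lies over a single point of $\Spec R$. We write $\kappa$ for the residue field of that point. A morphism \emph{contracts} $Z$ if it maps $Z$ to a point.

\begin{lemma}\label{crit}
Suppose that for every curve $Z\subseteq S$, some $R$-morphism from $S$ to a projective space $\PP^n_R$ does not contract $Z$. Then $S$ has an ample invertible sheaf.
\end{lemma}

\begin{proof}
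Choose $\psi:S\to\PP^n_R$ such that the closed subset $S\times_\psi S$ of $S\times_RS$ is minimal. By the Segre embedding, $S\times_\psi S\subseteq S\times_{\psi'}S$ for every other such morphism $\psi'$. A curve $Z$ is contracted by $\psi$ if and only if $\dim Z\times_\psi Z=2$. Hence $\psi$ contracts no curve.

Let $B$ be the closed set of points which are not isolated in their fibers under $\psi$. Suppose that $B\neq\emptyset$, and choose a prime $\mathfrak p$ of $R$ which is maximal in the image of $B$. Then $B\cap S_{\mathfrak p}$ is closed in $S$. It contains a closed point of $S_{\mathfrak p}$, and the fiber of $\psi$ through this point contains a closed integral one-dimensional subscheme of $B\cap S_{\mathfrak p}$. This is a contracted curve, which is impossible. So $\psi$ is quasi-finite and separated, hence quasi-affine, and $\psi^*\cO(1)$ is ample.
\end{proof}

\begin{lemma}\label{graph}
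Let $Z$ be a curve and $Z^\circ\subseteq Z$ a dense open subset. There is a non-constant $\kappa$-morphism $\varphi:Z\to\PP^1_\kappa$ whose graph $\Gamma\subseteq\PP^1_Z$ has the following property. Every closed irreducible one-dimensional subset of $\PP^1_Z$ which is contracted by the projection to $\PP^1_\kappa$ meets $\Gamma$ above $Z^\circ$.
\end{lemma}

\begin{proof}
Embed $Z$ as an open subset of an integral projective curve $\overline Z$ over $\kappa$. Choose a finite morphism $\varphi:\overline Z\to\PP^1_\kappa$ which sends to $\infty$ the finite set $\overline Z\setminus Z^\circ$ and also one point $c_0\in Z^\circ$. Let $Z'$ be a subset as in the statement, with image $a\in\PP^1_\kappa$. If $a=\infty$, then $Z'=\{\infty\}\times Z$ meets $\Gamma$ above $c_0$. Suppose that $a\ne\infty$. The graph of $\varphi$ is an ample divisor on $\PP^1\times\overline Z$, so it meets the closure of $Z'$. Every point of this intersection lies above $Z^\circ$.
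\end{proof}

Suppose now that $S$ is regular and integral, and let $\eta$ be the generic point of a curve $Z$. Put $m=\dim\cO_{S,\eta}$, and let $f_1,\dots,f_m$ generate the maximal ideal of $\cO_{S,\eta}$. For $m\geq1$, let $v$ be the order valuation of this regular local ring. A nonzero section $P$ of an invertible sheaf has an order $v(P)$. It also has an \emph{initial form} of degree $v(P)$ in $k(\eta)[X_1,\dots,X_m]$, well defined up to a scalar.

\begin{lemma}\label{forms}
Assume that $m\ge2$, and let $r\ge0$. There are nonzero sections $P_1,\dots,P_t$ of invertible sheaves on $S$, and an integer $\nu\ge t+2r$, such that:
\begin{enumerate}[\rm (i)]
\item the common zero set of the $P_i$ is $Z$;
\item $v(P_i)=\nu$ for all $i$, and the initial forms of the $P_i$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a nonempty affine open subset of $S\setminus Z$. As $S$ is regular and separated, $S\setminus U$ is the support of an effective Cartier divisor (\cite{EGA}, IV.21.12.7). So $U=S_g$ for a section $g$ of an invertible sheaf, and $v(g)>0$. The center of $v$ on $S$ is $\eta\notin U$. By separatedness $v$ has no center on $U$, so there is $\tau\in\cO(U)$ with $v(\tau)<0$. Write $f_1/f_2=\alpha/\beta$ with $\alpha,\beta\in\cO(U)$. Multiplying $\alpha$ and $\beta$ by a power of $\tau$, we arrange that $v(\alpha)=v(\beta)<0$. For $b$ large, $G=g^b$, $A=g^b\alpha$ and $B=g^b\beta$ are global sections of one invertible sheaf, and
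\[
S_G=U,\qquad v(G)>v(A)=v(B)>0,\qquad A/B=f_1/f_2 .
\]

Cover $S\setminus Z$ by such open sets $U_1,\dots,U_q$, with triples $(G_i,A_i,B_i)$. Raising each triple to a suitable power, we may assume that $v(A_i)=\nu_0$ is independent of $i$. The ratio of the initial forms of $A_i$ and $B_i$ is a positive power of $X_1/X_2$, up to a scalar. Take $N>2q+2r$. For each $i$, the $N-1$ sections $A_i^jB_i^{N-j}$ with $0<j<N$ have linearly independent initial forms. Since $N-1\ge2q$, we can choose successively exponents $0<j_i,j_i'<N$ such that the $2q$ sections
\[
P_{2i-1}=G_i^N+A_i^{j_i}B_i^{N-j_i},\qquad P_{2i}=A_i^{j'_i}B_i^{N-j'_i}
\]
have linearly independent initial forms. Here $G_i^N$ does not contribute, because its order exceeds $\nu:=N\nu_0$. All the $P_i$ vanish on $Z$. At a common zero of $P_{2i-1}$ and $P_{2i}$ we have $A_iB_i=0$, hence $G_i=0$. So these two sections have no common zero on $U_i$.
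\end{proof}

\begin{emp}\label{proofc}
{\it Proof of Theorem {\rm\ref{main}}, except for {\rm(e)}$\Rightarrow${\rm(a)}.}
We may assume that $S$ is connected. Condition (a) implies (b) by \ref{avoid} and (d) by \ref{qs}, and (d) implies (e). Assume (b), and let $C\subseteq\PP^1_S$ be finite over $S$. A hypersurface containing $C$ and the section $\infty$ is a finite flat quasi-section. This gives (c).

A finite flat quasi-section $H\subseteq\PP^1_S$ of degree $n$ is a relative effective Cartier divisor. Locally on $S$ it is defined by a binary form of degree $n$, unique up to a unit, whose coefficients generate the unit ideal. These coefficients define an $R$-morphism $\psi_H:S\to\PP^n_R$. If $\psi_H$ contracts a curve $Z$ to a point $y$, then $H\cap\PP^1_Z$ is the pull-back of a divisor on $\PP^1_{k(y)}$, and $k(y)$ is finite over $\kappa$. Hence:
\begin{equation}\label{const}
\text{if $\psi_H$ contracts $Z$, the image of $H\cap\PP^1_Z$ in $\PP^1_\kappa$ is a finite set of closed points.}
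\end{equation}

Assume (c), and let $Z$ be a curve. Choose $H$ containing the graph of a non-constant morphism $Z\to\PP^1_\kappa$. By \eqref{const}, $\psi_H$ does not contract $Z$. Lemma \ref{crit} gives (a). \qed
\end{emp}

\begin{emp}\label{proofe}
{\it Proof that {\rm(e)} implies {\rm(a)} when $S$ is regular.}
We may assume that $S$ is integral. Fix a curve $Z$. By \ref{crit}, it suffices to find a morphism from $S$ to a projective space which does not contract $Z$. If $m=0$, then $S=Z$ and we use \ref{graph}. We treat the case $m\ge2$ first, and $m=1$ at the end.

\smallskip
{\it Step 1: sections on $S$.} Cover $Z$ by affine open subsets $V_1,\dots,V_r$ of $S$, each containing $\eta$. Write $V_l=S_{g_l}$ with $g_l$ a section of an invertible sheaf. Let $P_1,\dots,P_t$ and $\nu$ be given by \ref{forms}. The space of forms of degree $\nu$ has dimension at least $\nu+1>t+2r$. So we can choose $Q_l,Q'_l\in\cO(V_l)$, of order $\nu$, such that all the $t+2r$ sections $P_i,Q_l,Q'_l$ have linearly independent initial forms.

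These data spread out. There is a dense regular open subset $Z^\circ$ of $Z$, contained in every $V_l$, such that for each $c\in Z^\circ$:
\begin{enumerate}[(i)]
\item $f_1,\dots,f_m$ generate the ideal of $Z$ in $\cO_{S,c}$;
\item in local trivializations, the $P_i,Q_l,Q'_l$ are the values at $(f_1,\dots,f_m)$ of forms of degree $\nu$ over $\cO_{S,c}$ whose reductions are linearly independent over $k(c)$.
\end{enumerate}
Let $\Gamma\subseteq\PP^1_Z$ be given by \ref{graph} for this $Z^\circ$, and let $\mathcal I$ be its ideal sheaf in $\PP^1_S$.

\smallskip
{\it Step 2: the family.} Let $p_0,p_1$ be coordinates on $\PP^1$. Apply \ref{avoid} to $\PP^1_{V_l}\to V_l$ and the subscheme defined by $\mathcal I^{\nu+1}$. For $e$ large we get binary forms $\Phi_l$ of degree $e$, with coefficients in $\cO(V_l)$, which lie in $\mathcal I^{\nu+1}(e)$ and are nonzero on every fiber. For $b$ large,
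\[
P_{t+l}=g_l^b\,(\Phi_l+p_0^eQ_l+p_1^eQ'_l)
\]
extends to a global section of an invertible sheaf on $\PP^1_S$. We also regard $P_1,\dots,P_t$ as sections on $\PP^1_S$, and write $\cN_i$ for the sheaf of which $P_i$ is a section.

For each $s\in S$, some $P_i$ is nonzero on $\PP^1_s$. For $s\notin Z$ this follows from \ref{forms} (i). For $s\in Z\cap V_l$ it holds for $P_{t+l}$, because $Q_l$ and $Q'_l$ vanish at $s$.

Let $Y=\PP(\cN_1\oplus\dots\oplus\cN_{t+r})\to\PP^1_S$, with homogeneous coordinates $u_i\in H^0(Y,\cO_Y(1)\otimes\cN_i^{-1})$. Define $X\subseteq Y$ by
\begin{equation}\label{eqX}
u_1P_1+\dots+u_{t+r}P_{t+r}=0 .
\end{equation}
The morphism $Y\to S$ is smooth with integral fibers, and this equation is nonzero on each of them. So $X\to S$ is flat, projective, and a local complete intersection, with all fibers of dimension $t+r-1$.

\smallskip
{\it Step 3: the quasi-section.} By (e) there is a finite quasi-section $T\subseteq X$, which we may take to be integral. Its image $H$ in $\PP^1_S$ is a prime divisor, finite over $S$. As $\PP^1_S$ is regular, $H$ is a Cartier divisor containing no fiber, so it is flat over $S$. We claim that $\psi_H$ does not contract $Z$.

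Suppose that it does. By \eqref{const}, $H$ does not contain $\Gamma$, so $H\cap\Gamma$ is a finite set of closed points. By \eqref{const} and \ref{graph}, applied to a one-dimensional component of $H\cap\PP^1_Z$, there is a point $\gamma\in H\cap\Gamma$ above some $c\in Z^\circ$. Let $x\in T$ lie above $\gamma$. Since $S$ is normal and $T$ is integral, going-down gives
\[
\dim\cO_{T,x}=\dim\cO_{S,c}=m+1 .
\]
At $\gamma$, the ideal $\mathcal I$ is generated by $f_1,\dots,f_m$ and one further element $\ell$, a lift of a local equation of $\Gamma$ in $\PP^1_Z$. The inverse image of $\Gamma$ in $T$ is a finite set of closed points. Hence $f_1,\dots,f_m,\ell$ is a system of parameters of $\cO_{T,x}$. Let $\q$ be the ideal it generates.

Each $\Phi_l$ maps into $\q^{\nu+1}$, so \eqref{eqX} gives
\[
\sum_{i\le t}u_iP_i+\sum_{l\le r}u_{t+l}\,g_l^b\,(p_0^eQ_l+p_1^eQ'_l)\ \in\ \q^{\nu+1}.
\]
At $x$, one of the $u_i$ is a unit, one of $p_0,p_1$ is a unit, and all the $g_l$ are units. By (ii), the left side is therefore the value at $(f_1,\dots,f_m)$ of a form of degree $\nu$ over $\cO_{T,x}$ with nonzero reduction. This is impossible, because a system of parameters is analytically independent (\cite{Mat}, Theorem 14.5). The claim follows.

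\smallskip
{\it The case $m=1$.} Now $Z$ is a Cartier divisor. Choose a dense regular open subset $Z^\circ$ satisfying (i), and take $\Gamma$ as in \ref{graph}. Let $X$ be the blow-up of $\PP^1_S$ along $\Gamma$. Locally along $\Gamma$ it has an equation $u_1f+u_2\ell=0$, where $f$ is a local equation of $Z$. So $X\to S$ is flat, projective, and a local complete intersection, with fibers of dimension $1$. Step 3 applies, the relation $u_1f+u_2\ell=0$ providing the contradiction. \qed
\end{emp}

\begin{remark}
Neither regularity nor separatedness can simply be dropped from (d)$\Rightarrow$(a). Condition (d) holds for any scheme with a finite surjective cover having an ample invertible sheaf, for example the non-projective thickening of $\PP^2$ in \cite{Har}, III, Exercise 5.9. It also holds for the affine line with a doubled origin.
\end{remark}

\section{Proper morphisms without finite quasi-sections}

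Both main statements of this section come from one explicit family over the plane.

\begin{theorem}\label{plane}
Let $k$ be a field with at least four elements. There are a smooth proper threefold $B$ over $k$ and a flat morphism $B\to\PP^2_k$, Zariski-locally projective and with trees of projective lines as fibers, which has no finite quasi-section over any open set containing $(1:0:0)$ and $(0:1:0)$. In particular it has none over the affine plane $x+y\ne0$.
\end{theorem}

\begin{theorem}\label{proper}
Let $S$ be a scheme of finite type over a field or over $\Z$, with an ample invertible sheaf. If $\dim S\ge2$, there is a proper morphism $X\to S$, with all fibers of dimension $1$, which has no finite quasi-section.
\end{theorem}

\begin{emp}\label{constr}
{\it The family.} Let $\Lambda$ be a field or a ring of algebraic integers containing units $c_1,c_2,c_3$ whose differences are units. Any field with at least four elements will do. So will $\Z[\omega]$ with $\omega^2=\omega+1$, using the units $1,\omega,\omega^2$.

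Let $P=\PP^2_\Lambda$, with coordinates $(x:y:z)$, and let $D_i$ be the smooth conic $z^2=c_ixy$. Any two of these conics meet exactly along the sections $\Sigma_1=(1:0:0)$ and $\Sigma_2=(0:1:0)$. Put $P^\circ=P\setminus(\Sigma_1\cup\Sigma_2)$ and $c=c_1c_2c_3$. Define a quartic form $h$ by $\prod_i(z^2-c_ixy)=z^2h-cx^3y^3$, and consider
\[
M=\begin{pmatrix}z^2&x^2y\\ cxy^2&h\end{pmatrix}:\quad
\cE=\cO\oplus\cO(-1)\longrightarrow\cE'=\cO(2)\oplus\cO(3).
\]
Its determinant defines $D_1+D_2+D_3$, and
\[
M|_{D_i}=xy\begin{pmatrix}c_i&x\\ cy&cc_i^{-1}xy\end{pmatrix}.
\]
So $M$ has rank one along $D_i\cap P^\circ$, with kernel spanned by $(x,-c_i)$ and image spanned by $(c_i,cy)$. These vectors span line subbundles over all of $D_i$. They define sections $\Gamma_i$ and $\Gamma'_i$, over $D_i$, of the bundles $Y$ and $Y'$ of lines in $\cE$ and $\cE'$. The $\Gamma_i$ are pairwise disjoint over $P\setminus\Sigma_2$, since $x$ is invertible along $\Sigma_1$. Likewise the $\Gamma'_i$ are pairwise disjoint over $P\setminus\Sigma_1$.

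Let $\cX_1\to P\setminus\Sigma_2$ be the blow-up of $Y$ along $\bigsqcup\Gamma_i$, and let $\cX_2\to P\setminus\Sigma_1$ be the blow-up of $Y'$ along $\bigsqcup\Gamma'_i$. Both are smooth over $\Lambda$, and flat and projective over their bases. Each fiber is a line with one further line attached for each conic through the point.

Over $P^\circ$, consider the scheme of pairs of lines $(L,L')$ with $ML\subseteq L'$. Locally there are bases in which $M=\operatorname{diag}(1,\delta)$, where $\delta$ is an equation of $\bigsqcup D_i$. This scheme then has equation $p_0q_1=\delta p_1q_0$. It is therefore both the blow-up of $Y$ along $p_0=\delta=0$ and the blow-up of $Y'$ along $q_1=\delta=0$. This identifies $\cX_1$ and $\cX_2$ over $P^\circ$. Gluing them, we obtain a flat proper morphism $\cX\to P$.

Let $A_i$ and $B_i$ be the closures in $\cX$ of the exceptional divisors above $\Gamma_i$ and $\Gamma'_i$. Over $D_i\cap P^\circ$ they are given by $p_0=0$ and by $q_1=0$, respectively. Hence:
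\begin{enumerate}[(i)]
\item $A_i\cup B_i$ contains every fiber over $D_i\cap P^\circ$;
\item $A_1,A_2,A_3$ are pairwise disjoint over $\Sigma_1$;
\item $B_1,B_2,B_3$ are pairwise disjoint over $\Sigma_2$.
\end{enumerate}
\end{emp}

Call a $P$-scheme $W$ \emph{obstructed} if $\cX\times_PW\to W$ has no finite quasi-section. Let $W'\to W$ be a $P$-morphism. If $W'$ is obstructed, then so is $W$, because finite quasi-sections pull back. The converse holds when $W'\to W$ is finite and surjective, as one sees by taking images.

\begin{lemma}\label{count}
Let $W$ be a normal integral noetherian $P$-scheme. Suppose that it has points $s_1,s_2$ above $\Sigma_1,\Sigma_2$ and, for $i=1,2,3$, a point $\xi_i$ above $D_i\cap P^\circ$ which specializes to both $s_1$ and $s_2$. Then $W$ is obstructed.
\end{lemma}

\begin{proof}
Suppose that there is a finite quasi-section, which we may take to be integral. Let $W'$ be the normalization of $W$ in a finite normal extension of its function field containing that of the quasi-section. We get a $P$-morphism $\sigma:W'\to\cX$. The automorphism group $G$ of the extension acts transitively on the fibers of $W'\to W$ (\cite{Mat}, Theorem 9.3). For $w\in W$ and a closed set $A\subseteq\cX$, choose $w'\in W'$ above $w$ and put
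\[
\mu_w(A)=\frac{\#\{g\in G\mid\sigma(gw')\in A\}}{\#G}.
\]
By transitivity this is independent of $w'$. If $w$ specializes to $s$, then $w'$ specializes to a point above $s$, so $\mu_w(A)\le\mu_s(A)$. Properties (i)--(iii) now give
\[
3\le\sum_i\bigl(\mu_{\xi_i}(A_i)+\mu_{\xi_i}(B_i)\bigr)\le\sum_i\mu_{s_1}(A_i)+\sum_i\mu_{s_2}(B_i)\le2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Take $\Lambda=k$ and $B=\cX$. Apply \ref{count} to the open set, with $\xi_i$ the generic point of $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
We may assume that $S$ is integral. Indeed, an example over one irreducible component becomes an example over $S$ on taking its disjoint union with the projective line over the other components. Take $\Lambda=\Z[\omega]$.

\smallskip
\noindent{\bf Claim.} {\it There is an obstructed integral $P$-scheme $W_1$ with a finite morphism $W_1\to S$.}
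\smallskip

Grant this for now. Let $C$ be the image of $W_1$ in $P\times_\Z S$. By \ref{qs} (2), $C$ lies in a finite flat quasi-section of $P\times_\Z S\to S$. Let $T$ be a reduced irreducible component of it containing $C$. Then $T\to S$ is finite and surjective, and $T$ is obstructed because $W_1$ maps to it. The morphism $X=\cX\times_PT\to S$ is proper with fibers of dimension $1$. The generic point of $T$ is the only point above that of $S$. So a finite quasi-section of $X\to S$ would be finite and surjective over $T$, which is impossible.

To prove the claim, suppose first that $S$ contains a closed integral surface $W$ of finite type over a field $k$. Noether normalization of a projective closure of $W$ gives a morphism $W\to\PP^2_k$ which is finite and surjective over a dense open set $V$. Choose a finite extension $k'/k$ which is a $\Lambda$-algebra and such that $V(k')$ has at least two points. After a projective change of coordinates, $V_{k'}$ contains $(1:0:0)$ and $(0:1:0)$, so it is obstructed by \ref{count}. Let $W_1$ be a reduced irreducible component of $W_{k'}$. An open subset of $W_1$ is finite and surjective over $V_{k'}$, so $W_1$ is obstructed.

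If $S$ contains no such surface, it is flat over $\Z$ and of dimension $2$. A projective closure of $S$ has a finite surjective morphism to $\PP^1_\Z$, by \cite{GLL}, 8.1. So $S\to\PP^1_\Z$ is finite and surjective over a dense open set $V$. Let $t=t_1/t_0$ be the coordinate on $\PP^1$. Choose $a\in\Z$ and distinct primes $\ell_1,\ell_2$ such that $V$ contains the two points $(\ell_j,t-a)$. Map $\PP^1_\Lambda$ to $P$ by
\[
(t_0:t_1)\longmapsto(\ell_2t_0:\ell_1t_0:t_1-at_0).
\]
Let $s_j\in\PP^1_\Lambda$ lie above $(\ell_j,t-a)$; it maps into $\Sigma_j$. Let $\xi_i$ be a generic point of the subscheme $(t-a)^2=c_i\ell_1\ell_2$; it maps into $D_i\cap P^\circ$. This subscheme is finite and flat over $\Lambda$, and $s_j$ is the only point in its fiber. So $\xi_i$ specializes to both $s_1$ and $s_2$. By \ref{count}, $V_\Lambda$ is obstructed. As before, we take for $W_1$ a reduced irreducible component of $S\otimes_\Z\Lambda$.
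\end{proof}

We end with an application of the threefold $B$. It shows that Theorem \ref{qs} can fail over a smooth variety even for a $\PP^1$-bundle.

\begin{proposition}\label{bundle}
Let $k$ be algebraically closed, and let $B$ be the threefold constructed for {\rm\ref{plane}}. There is a locally free sheaf of rank two on $B$ whose projective bundle has no finite quasi-section. Equivalently, it acquires no line subbundle after any finite surjective base change.
\end{proposition}

\begin{proof}
Let $F$ be a general fiber of $B\to\PP^2_k$. The fiber over $\Sigma_1$ consists of a line $Q_1$ and three fibers $a_i$ of the divisors $A_i$. The fiber over $\Sigma_2$ consists of a line $Q_2$ and three fibers $b_i$ of the divisors $B_i$. Numerically, $F\equiv a_i+b_i$ for each $i$, and $F\equiv Q_1+\sum a_i\equiv Q_2+\sum b_i$. Therefore
\begin{equation}\label{num}
F+Q_1+Q_2\equiv0 .
\end{equation}

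Let $D\subset B$ be the inverse image of a general line. It is disjoint from $Q_1$ and $Q_2$. It is the blow-up of the Hirzebruch surface $\F_1$ at six points, which lie off the negative section because $c_i\ne0$. So $D$ dominates $\PP^1\times\PP^1$, and there is a morphism $\varphi:D\to\PP^1$ of degree one on the fibers $F\subset D$.

Let $\Gamma\subset\PP^1\times B$ be the graph of $\varphi$, and let $X\to B$ be the elementary transform of $\PP^1\times B$ along $\Gamma$. This is the projective bundle of the kernel of a surjection $\cO_B^2\to\varphi^*\cO(1)$. It is obtained by blowing up $\Gamma$ and contracting the strict transform of $\PP^1\times D$. The exceptional lines of the blow-up become the fibers of $X$ over $D$.

Suppose that $T\subset X$ is an integral finite quasi-section. Its strict transform $H\subset\PP^1\times B$ is a prime divisor, of class $\cO(n)\boxtimes\cN$ with $n>0$. It is finite over $B\setminus D$, so $\cN$ is generated by global sections there. Thus $\cN\cdot Q_j\ge0$, and $\cN\cdot F\le0$ by \eqref{num}.

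For a general fiber $F\subset D$, the intersection $H\cap(\PP^1\times F)$ is an effective divisor of bidegree $(n,\cN\cdot F)$. Hence $\cN\cdot F=0$, and this divisor is a nonempty sum of curves $\{p\}\times F$. It follows that $H$ meets $\Gamma$ but does not contain it. So $H\cap\Gamma$ has codimension two in the Cohen--Macaulay scheme $H$, and the two local equations of $\Gamma$ form a regular sequence on $H$. The strict transform of $H$ in the blow-up therefore contains an exceptional line. Then $T$ contains a fiber of $X\to B$, a contradiction.
\end{proof}

\begin{remark}
Two refinements are not settled here. We do not know whether projective bundles alone suffice in condition (e) of Theorem \ref{main}. Nor do we know whether a \emph{smooth} proper surjective morphism to a \emph{regular} affine scheme always has a finite quasi-section.
\end{remark}

\begin{thebibliography}{DHM}

\bibitem[DHM]{DHM} N. Deshmukh, A. Hogadi and S. Mathur, \emph{Quasi-affineness and the 1-resolution property}, arXiv:1809.05270.

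\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II, IV, Publ. Math. IH\'ES 8, 20, 24, 28, 32 (1961--1967).

\bibitem[GLL]{GLL} O. Gabber, Q. Liu and D. Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015), 1187--1270. We follow the numbering of arXiv:1404.5366.

\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[KV]{KV} A. Kresch and A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004), 188--192.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Ray]{Ray} M. Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

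\bibitem[TT]{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Zom]{Zom} W. Zomervrucht, \emph{Ineffective descent of genus one curves}, arXiv:1501.04304.

\end{thebibliography}

\end{document}
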